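\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title[Algebraic relations between two holonomic functions]
{On the algebraic relations between two holonomic functions}
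\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Two algebraically dependent solutions of linear differential equations are
polynomials in one holonomic function, or Laurent polynomials in one solution
of a first order equation. We prove this with no assumption on the
differential Galois groups and give the optimal bound for the degree. We
characterize the Galois representations for which every holonomic function
algebraic over a solution $f$ is a polynomial in $f$. For irreducible
equations, we show that all relations are parametrized by powers or by Jacobi
polynomials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We consider differential fields $k\subset K$ of characteristic zero having the
same constants $C$, with $k$ algebraically closed. An element of $K$ is
\emph{holonomic} if it is annihilated by a nonzero linear differential operator
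with coefficients in $k$; the least order of such an operator is its
\emph{order}. For $f$ holonomic, $\A(f)$ denotes the $k$-algebra of the
holonomic elements of $K$ that are algebraic over $k(f)$. Our subject is the
following problem, raised by Roques and Singer \cite{RS}.

\begin{question}
Which algebraic relations over $k$ can hold between two holonomic elements $f$
and $g$? What is $\A(f)$, and when is it reduced to $k[f]$?
\end{question}

When $f$ and $g$ have order $1$, Kolchin \cite{Kolchin} showed that they can be
dependent only through a relation $f^ag^b\in k$. Harris and Sibuya
\cite{HS85,HS86} and Sperber \cite{Sperber} treated the relations $fg=1$ and
$f=g^d$. Singer \cite{Singer} characterized the relations that force
logarithmic derivatives to be algebraic, and excluded curves of positive genus.
The closest work to ours is \cite{RS}. It settles the case where $f$ has order
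$1$, and its main result is the following.

\begin{thm}[Roques and Singer \cite{RS}]\label{thm:RS}
If $f$ solves an equation of order $n\geq2$ whose differential Galois group
over $k$ is $\SL_n(C)$ or $\GL_n(C)$, then $\A(f)=k[f]$.
\end{thm}

The same conclusion is obtained in \cite{RS} for iterated integrals. It is also
obtained for simply connected groups and for some reductive groups, under the
additional assumption that $k(f)$ is relatively algebraically closed in a
certain field, and it is shown to fail for $\Sym^3(\SL_2)$. Recently, Shemyakov
\cite{Shemyakov} described the relations within arbitrary families of solutions
of equations of order at most $2$ with group $1$, $\Ga$ or $\SL_2$.

We answer the Question for all equations.

\begin{thm}[Section~\ref{sec:general}]\label{thm:pair}
Two holonomic elements $f,g\in K\setminus k$ are algebraically dependent over
$k$ if and only if there is a holonomic $\theta\in k(f,g)$ such that
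\begin{itemize}
\item either $f,g\in k[\theta]$,
\item or $\theta'/\theta\in k$ and $f,g\in k[\theta,\theta^{-1}]$.
\end{itemize}
\end{thm}

Let us call $f$ \emph{toric} if $f\in k[\eta,\eta^{-1}]$ for some nonzero
$\eta$ in the algebraic closure $\overline K$ with $\eta'/\eta\in k$. Outside
this case, a single $\theta$ serves for all $g$.

\begin{thm}[Section~\ref{sec:general}]\label{thm:structure}
Let $f\in K\setminus k$ be holonomic of order $n$.
\begin{enumerate}
\item If $f$ is not toric, there are $\theta\in K$ and $P\in k[X]$ such that
\[
\A(f)=k[\theta],\qquad f=P(\theta),\qquad \deg P\leq n-1 .
\]
\item If $f$ is toric, with $\eta$ as above, then
$\A(f)=\bigoplus_{r\in\Gamma}k\eta^r$. Here $(\eta^r)_{r\in\QQ}$ is a
compatible system of powers in $\overline K$ and
$\Gamma=\{r\in\QQ\mid\eta^r\in K\}$.
\end{enumerate}
\end{thm}

\begin{remark}
The bound $n-1$ is optimal for every $n\geq2$, and there is no restriction on
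the shape of $P$. Indeed, take $k=\overline{\CC(x)}$ and any $P\in\CC[X]$ of
degree $d\geq1$; then $P(\log x)$ has order $d+1$. The inequality extends to
all polynomials the result of \cite{HS86,Sperber} that $\theta'/\theta\in k$
as soon as $\theta$ is holonomic and $\theta^d$ has order at most $d$.
\end{remark}

We next determine exactly how far Theorem~\ref{thm:RS} extends. For an
irreducible representation $S$ of a connected algebraic group, let $\delta(S)$
be the greatest common divisor of the coordinates of its highest weight on the
fundamental weights. Thus $\delta(S)=0$ if and only if $\dim S=1$. For a
homomorphism $t$ from the group to $\Ga$, let $U_t$ be the representation
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.

Let $L$ be an operator of order $n$, with solution space $V$ and Galois group
$G_L$ over $k$. The representation $V$ only determines $L$ up to gauge
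equivalence, so a criterion on $V$ is naturally a statement about the set
\[
\mathcal S(L)=\{a_0y+a_1y'+\dots+a_{n-1}y^{(n-1)}\mid
a_i\in k,\ y\in K,\ L(y)=0\}.
\]

\begin{thm}[Section~\ref{sec:criterion}]\label{thm:criterion}
We have $\A(f)=k[f]$ for all $f\in\mathcal S(L)$ provided that
\begin{enumerate}
\item[(a)] every nontrivial composition factor $S$ of $V$ has $\delta(S)=1$,
and
\item[(b)] $V$ has no subquotient isomorphic to $\Sym^2U_t$ with
$0\neq t\in\Hom(G_L,\Ga)$.
\end{enumerate}
If $K$ is algebraically closed and contains a basis of solutions of $L$, these
two conditions are also necessary.
\end{thm}

For irreducible $L$ of order at least $2$, the criterion is just
$\delta(V)=1$. It holds for every fundamental representation, and
Theorem~\ref{thm:RS} is the case of the standard representation of $\SL_n$ or
$\GL_n$.

For irreducible equations, the polynomials that occur can be listed. We call a
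sequence of polynomials $(\Phi_j)_{j\geq0}$ \emph{admissible} if either
$\Phi_j=X^j$ for all $j$, or $\Phi_j$ is the Jacobi polynomial
$P_j^{(\alpha,\beta)}$ for all $j$, where $2\alpha+1$ and $2\beta+1$ are
nonnegative integers, not both zero. The next result is the counterpart of
Kolchin's theorem in higher order.

\begin{thm}[Section~\ref{sec:irreducible}]\label{thm:jacobi}
Let $f\in K^\times$ solve an equation of order at least $2$, irreducible over
$k$, with solution space $V$.
\begin{enumerate}
\item There are a generator $\theta$ of $\A(f)$, an admissible sequence
$(\Phi_j)$ and a divisor $d$ of $\delta(V)$ such that
$f\in k^\times\Phi_d(\theta)$.
\item If $g\in\A(f)\setminus k$ also solves an irreducible equation, then
$\theta$ and $(\Phi_j)$ can be chosen so that, for some $e\geq1$,
\[
f\in k^\times\Phi_d(\theta)\quad\text{and}\quad g\in k^\times\Phi_e(\theta).
\]
\end{enumerate}
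Conversely, if $k=\overline{\CC(x)}$ and $(\Phi_j)$ is admissible, there is a
transcendental holonomic function $\theta$ such that every $\Phi_j(\theta)$
solves an irreducible equation.
\end{thm}

\begin{example}
Let $u,v$ be solutions of $y''=xy$ with $uv'-u'v=1$, and put
$\theta=uv'+u'v$. The value at $\theta$ of the $j$-th Legendre polynomial is
the coefficient of $X^jY^j$ in $(uX+vY)^j(u'X+v'Y)^j$. It therefore solves an
irreducible equation of order $2j+1$.
\end{example}

Finally, the order of $\theta$ is controlled by that of $f$. This extends to
holonomic functions a theorem of Zannier \cite{Zannier} on lacunary
polynomials, and our proof rests on the strengthening of that theorem by Fuchs,
Mantova and Zannier \cite{FMZ}. We make no claim that the bound obtained is
sharp.

\begin{thm}[Section~\ref{sec:order}]\label{thm:order}
There is a function $B(n)$, independent of $k$ and $K$, with the following
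property. If $f$ is holonomic of order $n$ and not toric, then every holonomic
$\theta$ with $f\in k[\theta]$ has order at most $B(n)$.
\end{thm}

The plan is as follows. Section~\ref{sec:notations} translates the problem into
one about regular functions on algebraic groups, as is done in \cite{RS}.
Theorems~\ref{thm:pair} and~\ref{thm:structure} are proved in
Section~\ref{sec:general}, and Theorems~\ref{thm:criterion}, \ref{thm:jacobi}
and~\ref{thm:order} in the three sections after it.
Section~\ref{sec:applications} deals with hypergeometric equations and iterated
integrals, and extends Theorem~\ref{thm:pair} to base fields such as $\CC(x)$.

\section{Notations and conventions}\label{sec:notations}

Algebraic groups are linear; we refer to \cite{Borel} for their theory and to
\cite{vdPS} for differential Galois theory. We fix an algebraically closed
differential field $\Omega\supset K$, with constants $C$, in which every linear
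equation over $k$ has a basis of solutions. Such a field is obtained by
successive Picard-Vessiot extensions followed by an algebraic closure. For
$f\in\Omega$ holonomic, $V_f\subset\Omega$ is the solution space of its minimal
equation.

Given finitely many holonomic elements, we let $E\subset\Omega$ be the
Picard-Vessiot extension of $k$ for their minimal equations, $R$ its
Picard-Vessiot ring, $G$ its Galois group and $\g$ the Lie algebra of $G$. We
use the following facts; for the first two, see \cite[Chapter~1]{vdPS}, in
particular Theorem~1.28, Proposition~1.34 and Corollary~1.38.

\begin{enumerate}
\item[(P1)] The group $G$ is connected and $R$ is the set of holonomic elements
of $E$. For $f\in R$, the orbit $Gf$ spans $V_f$ over $C$. A finite dimensional
$G$-stable $C$-subspace of $R$ is the solution space of an operator over $k$,
which is irreducible if and only if the subspace is.
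\item[(P2)] Since a torsor over $k$ is trivial, $R$ can be identified with
$k[G]=k\otimes_CC[G]$, the action being by right translations:
$(\sigma\phi)(\tau)=\phi(\tau\sigma)$. The elements of $\g$ then act as left
invariant vector fields.
\item[(P3)] The units of $k[G]$ are the $c\chi$ with $c\in k^\times$ and $\chi$
a character \cite{Rosenlicht}. For such $\chi$, the element $\chi'/\chi$ is
fixed by $G$, hence lies in $k$.
\item[(P4)] Suppose that $E$ is attached to the single element $\theta$ and
that $f=P(\theta)$ with $P\in k[X]$ nonconstant. Then $G\to\GL(V_f)$ has finite
kernel. Indeed, this kernel permutes the roots of each polynomial
$P(X)-\tau f$, $\tau\in G$, and finitely many of the roots $\tau\theta$ span
the faithful representation $V_\theta$.
\end{enumerate}

When working in $k[G]$, we regard $G$ as a group over $k$. For $\phi\in k[G]$,
we denote by $W(\phi)$ the $k$-span of the right translates of $\phi$. As
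$G(C)$ is Zariski dense in $G(k)$, we have $W(\phi)=kV_\phi$, a quotient of
$k\otimes_CV_\phi$. In particular, $\dim_kW(\phi)$ is at most the order of
$\phi$. The span of the left translates of $\phi$ has the same dimension as
$W(\phi)$, both being the rank of the kernel
$(\sigma,\tau)\mapsto\phi(\sigma\tau)$.

A \emph{coefficient} of a representation $V$ is a function
$\sigma\mapsto\ell(\sigma v)$ with $v\in V$ and $\ell$ a linear form.

\section{The general case}\label{sec:general}

We need two lemmas on a connected algebraic group $G$ over $k$. The first is an
analogue for $k[G]$ of the theorem of Gordan and Noether on polynomial rings.
Units and the rationality of $G$ play a similar role in \cite{Singer} and
\cite{RS}.

\begin{lem}\label{lem:luroth}
Let $k\subset F\subset k(G)$ be a field of transcendence degree $1$ over $k$
with $F\cap k[G]\neq k$. Then $F\cap k[G]$ is either $k[\theta]$ for some
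$\theta$, or $k[\chi,\chi^{-1}]$ for some character $\chi$.
\end{lem}

\begin{proof}
The variety $G$ is rational \cite[Remark~14.14]{Borel}. By Gordan's
generalization of L\"uroth's theorem \cite[Section~1.2]{Schinzel}, a subfield
of transcendence degree $1$ of a rational function field is rational, so
$F=k(h)$ for some $h$.

The valuation attached to a prime divisor of $G$ is either trivial on $F$, or
induces a multiple of the valuation at a point of $\PP^1(k)$. Let
$\Sigma\subset\PP^1(k)$ be the set of points that do not arise in this way.
Since $G$ is normal, $F\cap k[G]$ consists of the rational functions of $h$
whose poles lie in $\Sigma$. Hence $\Sigma\neq\emptyset$, and we may assume
$\infty\in\Sigma$.

For $a\in\Sigma\cap k$, the function $h-a$ is a nonconstant unit, so
$h-a=c_a\chi_a$ with $\chi_a\neq1$. Two distinct such points $a,b$ would give
$c_a\chi_a-c_b\chi_b=b-a$, against the linear independence of characters. So
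$\Sigma=\{\infty\}$ or $\Sigma=\{\infty,a\}$, and these are the two cases of
the statement.
\end{proof}

In the second lemma, we pass to the boundary of an orbit in order to replace an
arbitrary polynomial by a pure power. The latter is handled by counting orders
of vanishing, as in Haj\'os's classical lemma on lacunary polynomials.

\begin{lem}\label{lem:orbit}
Let $\theta\in k[G]$, let $P\in k[X]$ have degree $d\geq1$, and assume that
$f=P(\theta)$ is not a Laurent polynomial in a character of $G$. Then
\[
\dim W(f)\geq d+1 .
\]
If $G$ is unipotent, then $t^d\in W(f)$ for some nonzero homomorphism
$t:G\to\Ga$.
\end{lem}

\begin{proof}
Let $O\subset W(\theta)$ be the orbit of $\theta$. As $\theta\notin k$, we have
$\dim O\geq1$.

Suppose first that $\dim O=1$, and let $H$ be the stabilizer of $\theta$. The
field $k(G)^H=k(G/H)$ has transcendence degree $1$. By Lemma~\ref{lem:luroth}
and the assumption on $f$, we have $k[G]^H=k[t]$ for some $t$. Thus
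$f=\widetilde P(t)$ with $\deg\widetilde P\geq d$. Left translations preserve
$k[G]^H$, so that
\[
t(\sigma\tau)=a(\sigma)t(\tau)+b(\sigma),
\]
and this defines a homomorphism from $G$ to the affine group of the line.

If its image contained no nontrivial translation, it would be a torus and would
fix a point $c$. Then $t-c=(t(1)-c)a$, and $f$ would be a polynomial in the
character $a$. Hence the image contains all translations, and all the
$\widetilde P(t+c)$, $c\in k$, are left translates of $f$. They span the
polynomials in $t$ of degree at most $\deg\widetilde P$, whence
$\dim W(f)\geq d+1$. If $G$ is unipotent, then $a=1$ and $b=t-t(1)$ is a
nonzero homomorphism to $\Ga$. The left and right translates of $f$ then
coincide, and $b^d\in W(f)$.

Suppose now that $\dim O\geq2$. Let $\overline O$ be the closure of $O$ in
$\PP(W(\theta)\oplus k)$ and let $Y=\overline O\cap\PP(W(\theta))$ be its part
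at infinity. It is $G$-stable, of dimension $\dim O-1\geq1$. The homogeneous
polynomial map
\[
W(\theta)\oplus k\longrightarrow k[G],\qquad (w,z)\longmapsto z^dP(w/z),
\]
sends the cone over $O$ into $W(f)$, hence also its closure. Taking $z=0$, we
get
\[
h^d\in W(f)\quad\text{for all }[h]\in Y .
\]
The space $W(\theta)$ contains only finitely many characters, while $Y$ is
infinite. So we can choose $[h]\in Y$ such that $h$ is not a unit.

Then $h^d$ vanishes at some point of $G$, to a finite order $m\geq d$. The
space $W(f)$ is stable under the left invariant vector fields, and these span
the tangent space at that point. In characteristic zero, a suitable one lowers
a given positive order of vanishing by exactly one. Therefore $W(f)$ contains
functions of orders $m,m-1,\dots,0$, and $\dim W(f)\geq d+1$.

If $G$ is unipotent, the orbits of $h$ and $[h]$ have the same dimension, which
is less than $\dim O$. The last assertion follows by induction on $\dim O$,
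applied to $h$ and $X^d$, since $W(h^d)\subset W(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
The condition is clearly sufficient. If $f$ and $g$ are dependent, take
$E\ni f,g$ and apply Lemma~\ref{lem:luroth} to $F=k(f,g)$. By (P1)--(P3), the
ring of all holonomic elements of $k(f,g)$ is either $k[\theta]$, or
$k[\theta,\theta^{-1}]$ with $\theta'/\theta\in k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(1) Whenever $f=P(\theta)$ with $\theta\in\A(f)$, Lemma~\ref{lem:orbit} gives
\[
\deg P\leq\dim W(f)-1\leq n-1 .
\]
Choose such a pair $(P,\theta)$ with $\deg P$ maximal, and let
$g\in\A(f)\setminus k$. Apply Theorem~\ref{thm:pair} to $\theta$ and $g$. As
$f$ is not toric, we obtain $\theta_1\in\A(f)$ with $\theta,g\in k[\theta_1]$.
By maximality, $\theta$ has degree $1$ in $\theta_1$, so $g\in k[\theta]$.

(2) Let $g\in\A(f)$ and take $E\ni\eta,g$. The ring $k(\eta,g)\cap k[G]$
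contains the nonconstant unit $\eta$. By Lemma~\ref{lem:luroth}, it equals
$k[\chi,\chi^{-1}]$, and $\eta\in k^\times\chi^m$ for some $m\neq0$. Thus $g$
belongs to $M=\bigoplus_{r\in\QQ}k\eta^r$. Conversely, the elements of $M$ are
holonomic and algebraic over $k(f)$. Hence $\A(f)=K\cap M$, which is a
differential submodule of $M$. The lines $k\eta^r$ are pairwise nonisomorphic
differential modules, since no $c\eta^{r-s}$ with $c\in k^\times$ and $r\neq s$
is a constant. So $K\cap M$ is the sum of the lines that it contains.
\end{proof}

\section{The case $\A(f)=k[f]$}\label{sec:criterion}

Let $T$ be a maximal torus of $G$, which we identify with a maximal torus of
the reductive quotient $G/R_u(G)$. An irreducible representation $S$ of $G$
factors through this quotient. The integer $\delta(S)$ is the greatest common
divisor of the $\langle\lambda,\alpha^\vee\rangle$, where $\lambda$ is the
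highest weight and $\alpha^\vee$ runs through the coroots. It depends only on
the image of $G$ in $\GL(S)$.

For $0\neq\phi\in k[G]$, let $\Pi(\phi)$ be the convex hull of $0$ and of the
weights of $T$ in $W(\phi)$; these are also the weights of $T$ in $V_\phi$. For
a cocharacter $\gamma$ of $T$, let $\deg_\gamma\phi$ be the degree in $z$ of
\[
\phi(\sigma\gamma(z)\tau)\in k[G\times G][z,z^{-1}].
\]
As a function of $\sigma$, this is $\gamma(z)$ applied to the translate
$\tau\phi$. Thus $\deg_\gamma\phi$ is the maximum of
$\langle\nu,\gamma\rangle$ over the weights $\nu$ of $W(\phi)$. Since
$k[G\times G]$ is a domain, $\deg_\gamma$ is additive on products, and the
degree of a sum is at most the largest degree of its terms.

\begin{lem}\label{lem:polytope}
If $\theta\in k[G]\setminus k$ and $P\in k[X]$ has degree $d\geq1$, then
$\Pi(P(\theta))=d\,\Pi(\theta)$.
\end{lem}

\begin{proof}
For every $\gamma$, we have
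$\max(0,\deg_\gamma P(\theta))=d\max(0,\deg_\gamma\theta)$. So the two
polytopes have the same support function.
\end{proof}

\begin{prop}\label{prop:degree}
Let $\theta\notin k$ be holonomic and $f=P(\theta)$ with $\deg P=d\geq1$. Then
$V_f$ has a nontrivial composition factor $S$ with $d\mid\delta(S)$, or a
subquotient $\Sym^dU_t$ with $t\neq0$.
\end{prop}

\begin{proof}
Suppose that $\Pi(f)$ has a vertex $\nu\neq0$. It is a weight of a nontrivial
composition factor $S$ of $V_f$. Being an extreme point, it is conjugate under
the Weyl group to the highest weight of $S$. By Lemma~\ref{lem:polytope},
$\nu/d$ is a nonzero vertex of $\Pi(\theta)$, hence a character of $T$.
Therefore $d\mid\delta(S)$.

Otherwise $\Pi(\theta)=\Pi(f)=\{0\}$. Then $G$ acts on $W(\theta)$ through a
unipotent quotient, and $\theta$, being a coefficient of $W(\theta)$, is a
function on this quotient. Lemma~\ref{lem:orbit} gives a nonzero
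$t\in k\otimes_C\Hom(G,\Ga)$ with $t^d\in W(f)$. As $W(f)$ is a quotient of
$k\otimes_CV_f$, there are $v\in k\otimes_CV_f$ and $\ell\in k\otimes_CV_f^*$
with
\[
\ell(\sigma v)=t(\sigma)^d\quad\text{for all }\sigma\in G,\qquad t\neq0 .
\]
This is a system of polynomial equations and inequations in $(\ell,v,t)$ with
coefficients in $C$. By the Nullstellensatz, it has a solution over $C$. For
this solution, $w\mapsto(\sigma\mapsto\ell(\sigma w))$ maps the
subrepresentation generated by $v$ onto the span of $1,t,\dots,t^d$, which is
$\Sym^dU_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (a) and (b), and let $f\in\mathcal S(L)$. We may assume $f\notin k$. We
have $f=\Lambda(y)$ with $y\in V$ and $\Lambda$ an operator over $k$, so
$V_f=\Lambda(V_y)$ is a subquotient of $V$. If $f$ were toric, $V_f$ would be a
sum of one dimensional representations, not all trivial, contrary to (a). So
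$\A(f)=k[\theta]$ and $f=P(\theta)$, by Theorem~\ref{thm:structure}. If
$d=\deg P\geq2$, then $\Sym^dU_t$ contains $\Sym^2U_t$, and
Proposition~\ref{prop:degree} contradicts (a) or (b). Hence $d=1$.

Assume now that $K$ is algebraically closed and contains $V$. Take for
$E\subset K$ the Picard-Vessiot extension of $L$, so that $G=G_L$. An
equivariant $C$-linear map $V\to k[G]$ is determined by its composite with
evaluation at $1$. These maps are therefore the
$v\mapsto(\sigma\mapsto\ell(\sigma v))$ with $\ell\in\Hom_C(V,k)$, and they
form a $k$-space of dimension $n$. The maps $y\mapsto y^{(i)}$, $0\leq i<n$,
are a basis of it, because the wronskian is nonzero. It follows that
$\mathcal S(L)$ contains every coefficient of $V$, hence every coefficient of a
subquotient of $V$.

If (b) fails, then $t^2\in\mathcal S(L)$ and $t\in\A(t^2)\setminus k[t^2]$. If
a nontrivial character $\chi$ is a composition factor of $V$, then
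$\chi\in\mathcal S(L)$ and $\chi^{-1}\in\A(\chi)\setminus k[\chi]$.

There remains the case of a composition factor $S$ with $d=\delta(S)\geq2$. Let
$G_1$ be the image of $G$ in $\GL(S)$, let $Z$ be its connected center, and let
$\pi:H\to G_1'$ be the simply connected cover of its derived group. Consider
the isogeny
\[
\widetilde G=Z\times H\longrightarrow G_1,\qquad
(z,\sigma)\longmapsto z^d\pi(\sigma).
\]
The highest weight of $S$ for $\widetilde G$ is $d\mu$, with $\mu$ a nonzero
dominant weight. Let $v$ be a highest weight vector of the irreducible
representation $S_\mu$, and let $\ell$ be a linear form with $\ell(v)\neq0$.
The function $h(\sigma)=\ell(\sigma v)$ on $\widetilde G$ is nonconstant. Since
$S$ is generated by $v^{\otimes d}$ inside $S_\mu^{\otimes d}$, the function
$f=h^d$ is a coefficient of $S$, and so $f\in\mathcal S(L)$.

Embed the finite extension $k(\widetilde G)$ of $k(G_1)$ in $K$. We check that
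$h$ is holonomic. The ring $k[G_1]$ is a differential subring of $R$, being the
ring of invariants of $\ker(G\to G_1)$. Its derivation differs from the
derivation $a\otimes\phi\mapsto a'\otimes\phi$ by a $k$-linear derivation
commuting with right translations, that is, by a right invariant vector field.
This vector field lifts to $\widetilde G$. Derivations extend uniquely to
algebraic extensions, so the derivation of $k[\widetilde G]$ has the same
description. It therefore preserves the finite dimensional $k$-space spanned by
the left translates of $h$ under $\widetilde G(C)$. Thus
$h\in\A(f)\setminus k[f]$.
\end{proof}

\section{The irreducible case}\label{sec:irreducible}

The proof of Theorem~\ref{thm:jacobi} consists in showing that, apart from some
easy cases, $\theta$ is \emph{isoparametric} on $G$: its Laplacian and the
square of its gradient are functions of $\theta$. We borrow two facts from the
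Riemannian theory of such functions (see \cite{Munzner,HP}): gradient lines are
geodesics, and the Laplacian induces an ordinary differential operator on the
functions of $\theta$. We prove what we need in our setting.

Let $G$ be semisimple. Fix a positive rational multiple of the Killing form and
an orthonormal basis $(\xi_i)$ of $\g$. The Casimir operator
$\Delta=\sum\xi_i^2$ acts on the irreducible representation of highest weight
$\nu$ by the scalar $(\nu,\nu+2\rho)$, where $\rho$ is half the sum of the
positive roots. For $\theta\in k[G]\setminus k$, we put
\[
Q=\sum_i(\xi_i\theta)^2,\qquad D=\Delta\theta ,
\]
so that, for every $P\in k[X]$ (primes on polynomials denote $d/dX$),
\begin{equation}\label{eq:chain}
\Delta P(\theta)=P''(\theta)\,Q+P'(\theta)\,D .
\end{equation}
As $G$ has no nontrivial character, no $\theta-a$ with $a\in k$ is a unit. Thus
$\theta:G\to k$ is surjective, and consequently
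\begin{equation}\label{eq:closed}
k(\theta)\cap k[G]=k[\theta].
\end{equation}

\begin{lem}\label{lem:iso}
Assume that $Q=q(\theta)$ and $D=(r+1)\theta+b$, with $r\in\QQ$, $b\in k$, and
$q=X^2$ or $q=X^2-1$. If $q=X^2$, then $b=0$. If $q=X^2-1$, then $r+b$ and
$r-b$ are nonnegative integers.
\end{lem}

\begin{proof}
The data are defined over a finitely generated field, which we embed in $\CC$.
So we may work on a complex semisimple group. Put $\theta_i=\xi_i\theta$. The
structure constants of $\g$ in the basis $(\xi_i)$ are totally antisymmetric,
whence $\sum_i\theta_i[\xi_i,\xi_j]\theta=0$. Therefore
\[
\sum_i\theta_i\,\xi_i\theta_j=\sum_i\theta_i\,\xi_j\theta_i
=\tfrac12\xi_jQ=\tfrac12q'(\theta)\theta_j .
\]
Choose $\sigma_0$ with $\theta(\sigma_0)=2$, and the branch of
$\sqrt{q(\theta)}$ near $\sigma_0$ that is positive at $\sigma_0$. Set
\[
n_j=\theta_j/\sqrt{q(\theta)},\qquad N=\sum_jn_j\xi_j .
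\]
We have $N\theta=\sqrt{q(\theta)}$, and the identity above gives $Nn_j=0$ for
all $j$. Viewing $N$ also as a $\g$-valued function, we see that its local flow
is
\[
\Psi_s(\sigma)=\sigma\exp(sN(\sigma)).
\]

Trivialize the tangent bundle by left translations, and let $J(s)$ be the
determinant of the differential of $\Psi_s$ at $\sigma_0$. This differential is
\[
e^{-sM}+\Big(\int_0^se^{-wM}dw\Big)\circ(dN)_{\sigma_0},
\qquad M=\operatorname{ad}N(\sigma_0).
\]
Hence $J$ is an entire function of exponential type, with $J(0)=1$.

On the other hand, $G$ is unimodular, so the $\xi_j$ preserve the invariant
volume form, and
\[
\operatorname{div}N=\sum_j\xi_jn_j
=\frac{D-\frac12q'(\theta)}{\sqrt{q(\theta)}}
=\frac{r\theta+b}{\sqrt{q(\theta)}} .
\]
The function $u(s)=\theta(\Psi_s(\sigma_0))$ satisfies $u'=\sqrt{q(u)}$ near
$0$. Liouville's formula gives
\[
\frac{J'}{J}=\frac{ru+b}{u'}
\]
near $0$, hence everywhere by analytic continuation.

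If $q=X^2$, then $u=2e^s$ and $J=\exp\big(rs+\frac b2(1-e^{-s})\big)$. This is
of exponential type only if $b=0$. If $q=X^2-1$, then $u=\cosh(s+s_0)$ for some
$s_0$. The residues of $J'/J$ at $-s_0$ and at $i\pi-s_0$ are $r+b$ and $r-b$.
They are the orders of vanishing of the entire function $J$ at these points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
We have $V_f=V$, which is irreducible of dimension at least $2$. So $f$ is not
toric, $\A(f)=k[\theta]$ and $f=P(\theta)$. By Proposition~\ref{prop:degree},
$d=\deg P$ divides $\delta(V)$. In case (2), we write $g=P_1(\theta)$ and
$e=\deg P_1$. We are free to replace $\theta$ by any element of
$k^\times\theta+k$.

Let $G$ be the group attached to $\theta$. Its unipotent radical acts trivially
on $V_f$, so $G$ is reductive by (P4).

\smallskip\noindent
\emph{Step 1: the case where $G$ is not semisimple.} By (P4) and Schur's lemma,
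there is a central cocharacter $\gamma$ with $\gamma(z)f=z^mf$ and $m\neq0$.
The Laurent polynomial $y(z)=\gamma(z)\theta\in E[z,z^{-1}]$ satisfies
$P(y(z))=z^mf$. Hence $y(z)-a$ is a monomial in $z$ for each root $a$ of $P$.
As $y(z)$ depends on $z$, this can hold for only one value of $a$, and we may
assume that $a=0$. Then $f\in k^\times\theta^d$ and
$\gamma(z)\theta=z^{m/d}\theta$. In case (2), $g$ is an eigenvector of the
$\gamma(z)$ by Schur's lemma, so $g\in k^\times\theta^e$.

\smallskip\noindent
\emph{Step 2: weights.} From now on, $G$ is semisimple. Denote the highest
weight of $V_f$ by $d\mu$. By Lemma~\ref{lem:polytope}, $\Pi(\theta)$ is the
convex hull of the Weyl orbit of $\mu$. The same lemma shows that $j\mu$ is a
vertex of $\Pi(\phi)$ for every polynomial $\phi$ in $\theta$ of degree
$j\geq1$, and that it is not in $\Pi(\phi)$ if the degree is smaller. Thus:
\begin{quote}
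$(*)$ a polynomial in $\theta$ of degree $j\geq0$ has a nonzero isotypic
component of highest weight $j\mu$, and none of highest weight $i\mu$ for
$i>j$.
\end{quote}
In case (2), it follows that $V_g$ has highest weight $e\mu$.

Normalize the invariant form by $(\mu,\mu)=1$, and put
$r=2(\mu,\rho)\in\QQ_{>0}$. Then $\Delta$ acts on the type $j\mu$ by $j(j+r)$,
and \eqref{eq:chain} gives
\begin{align}
P''(\theta)Q+P'(\theta)D&=d(d+r)P(\theta),\label{eq:f}\\
P_1''(\theta)Q+P_1'(\theta)D&=e(e+r)P_1(\theta)\quad\text{in case (2)}.
\label{eq:g}
\end{align}

Fix a strictly dominant cocharacter $\gamma$. A nonzero $\phi\in k[G]$ has
$\deg_\gamma\phi\geq0$, with equality only if $\phi\in k$. Put
$m=\deg_\gamma\theta>0$. Since $\xi_i\theta$ and $D$ lie in $W(\theta)$, we
have
\begin{equation}\label{eq:degrees}
\deg_\gamma Q\leq2m,\qquad\deg_\gamma D\leq m .
\end{equation}

\smallskip\noindent
\emph{Step 3: reduction to the case $Q,D\in k[\theta]$.} Consider first case
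(2). If $d\neq e$, then $P''P_1'-P'P_1''\neq0$, as one sees on its leading
term. Solving \eqref{eq:f} and \eqref{eq:g}, and using \eqref{eq:closed}, we
get $Q,D\in k[\theta]$. If $d=e$, then $g-cf$ has degree less than $d$ in
$\theta$ for some $c\in k^\times$. It is isotypic of type $d\mu$, so it is zero
by $(*)$. In that event (2) follows from (1).

Consider now case (1). We may assume $d\geq2$. Let $s$ be the number of
distinct roots of $P'$.

Suppose that $s=1$. After translating $\theta$, we have $P=aX^d+c$. If $c=0$,
we are done. If $c\neq0$, evaluating \eqref{eq:f} at a zero of $\theta$ shows
that $d=2$. After rescaling $\theta$, the polynomial $P$ is then a multiple of
$P_2^{(0,0)}=(3X^2-1)/2$, and we are done again.

Suppose that $s\geq2$. Write $P''/P'=A_1/A_2$ in lowest terms, so that
$\deg A_2=s$. By \eqref{eq:f} and \eqref{eq:closed}, we have
$A_1(\theta)Q+A_2(\theta)D\in k[\theta]$. Since $A_1$ is invertible modulo
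$A_2$, this gives
\[
Q=q_0(\theta)+A_2(\theta)w,\qquad q_0\in k[X],\quad\deg q_0<s,\quad w\in k[G].
\]
If $w\neq0$, then \eqref{eq:degrees} yields
$sm+\deg_\gamma w\leq\max(2,s-1)\,m\leq sm$. Hence $w\in k$ and
$Q\in k[\theta]$. Then $D\in k[\theta]$, by \eqref{eq:f} and
\eqref{eq:closed}.

\smallskip\noindent
\emph{Step 4: conclusion.} We now have $Q=q(\theta)$ and $D=p(\theta)$, where
$\deg q\leq2$ and $\deg p\leq1$ by \eqref{eq:degrees}. Let $q_2$ be the
coefficient of $X^2$ in $q$, and $p_1$ that of $X$ in $p$. Apply
\eqref{eq:chain} to $X^j$ and take the components of type $j\mu$. By $(*)$,
\[
j(j+r)=q_2\,j(j-1)+p_1\,j\qquad\text{for all }j\geq1 .
\]
So $q_2=1$ and $p_1=r+1$. After an affine change of $\theta$, we have $q=X^2$
or $q=X^2-1$, and $p=(r+1)X+b$.

The operator $y\mapsto qy''+py'$ is triangular on $k[X]$, with the pairwise
distinct eigenvalues $j(j+r)$. It thus has a unique eigenpolynomial $\Phi_j$ of
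each degree $j$, up to a scalar. By \eqref{eq:f} and \eqref{eq:g}, $P$ is a
multiple of $\Phi_d$ and, in case (2), $P_1$ is a multiple of $\Phi_e$.

We apply Lemma~\ref{lem:iso}. If $q=X^2$, then $b=0$ and $\Phi_j=X^j$. If
$q=X^2-1$, then $2\alpha+1:=r+b$ and $2\beta+1:=r-b$ are nonnegative integers
with sum $2r>0$. The equation for $\Phi_j$ reads
\begin{equation}\label{eq:jacobi}
(X^2-1)y''+\big((\alpha+\beta+2)X+\alpha-\beta\big)y'=j(j+\alpha+\beta+1)y ,
\end{equation}
which is the equation of $P_j^{(\alpha,\beta)}$ \cite[Section~4.2]{Szego}. This
proves (1) and (2).

\smallskip\noindent
\emph{Step 5: the converse.} For $\Phi_j=X^j$, take for $\theta$ a nonzero
solution of $y''=xy$. For the Jacobi polynomials we use classical spherical
harmonics. Put $N_1=2\beta+2$, $N_2=2\alpha+2$ and $N=N_1+N_2\geq3$. The group
$\SO_N(\CC)$ is a differential Galois group over $\CC(x)$ \cite{TT}, hence over
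$k$ as it is connected. Let $y_1,\dots,y_N\in\CC[\SO_N]\subset R$ be the
entries of the first row. They generate the coordinate ring of the sphere
$\sum y_i^2=1$. The function
\[
\theta=\sum_{i\leq N_1}y_i^2-\sum_{i>N_1}y_i^2
\]
has squared gradient $4(1-\theta^2)$ and Laplacian $2(N_1-N_2)-2N\theta$ on the
sphere. By \eqref{eq:jacobi}, $P_j^{(\alpha,\beta)}(\theta)$ is an
eigenfunction of the Laplacian with eigenvalue $-2j(2j+N-2)$. It is thus a
spherical harmonic of degree $2j$. These harmonics form an irreducible
representation of $\SO_N(\CC)$, and (P1) concludes the proof.
\end{proof}

\section{The order of $\theta$}\label{sec:order}

We use the following result.

\begin{thm}[{Fuchs, Mantova and Zannier \cite[Theorem~1.2]{FMZ}}]\label{thm:FMZ}
Let $F\in\CC[t_1,\dots,t_l,Y]\setminus\CC$ be monic in $Y$ and of degree at
most $d$ in each variable, and let $n_1,\dots,n_l$ be natural numbers. A
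polynomial $Y(z)\in\CC[z]$ with $F(z^{n_1},\dots,z^{n_l},Y(z))=0$ has at most
$B_1(d,l)$ terms, where $B_1$ depends only on $d$ and $l$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Write $f=P(\theta)$. After multiplying $f$ by an element of $k^\times$, we may
assume that $P$ is monic. Its degree $d$ is less than $n$, by
Lemma~\ref{lem:orbit}. Let $G$ be the group attached to $\theta$; by (P4),
$\dim G\leq n^2$. Complete the Lie algebra of a maximal torus $T$ to $\g$ by
nilpotent elements $\xi_1,\dots,\xi_N$, with $N\leq n^2$. For this, take a
basis of the Lie algebra of $R_u(G)$ and the root vectors of a Levi subgroup
containing $T$.

Let $\theta=\sum_\nu\theta_\nu$ be the decomposition of $\theta$ into weight
vectors for $T$. By the Poincar\'e-Birkhoff-Witt theorem, $V_\theta$ is spanned
by the elements $\xi_1^{a_1}\cdots\xi_N^{a_N}\theta_\nu$. We bound the $a_i$
and the number of weights.

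For $\sigma\in G$, the polynomial
$P(\exp(z\xi_i)\sigma\theta)=\exp(z\xi_i)\sigma f$ has degree less than $n$ in
$z$, because $\xi_i$ is nilpotent on $V_f$. Hence $\exp(z\xi_i)\sigma\theta$
has degree less than $n$ as well, and $\xi_i^n=0$ on $V_\theta$.

Choose a cocharacter $\gamma$ of $T$ separating the weights $\nu$ with
$\theta_\nu\neq0$. Their number is the number of terms of
$y(z)=\gamma(z)\theta\in E[z,z^{-1}]$. We have
\[
P(y(z))=\gamma(z)f=\sum_{i=1}^nf_iz^{m_i}\qquad(f_i\in E,\ m_i\in\ZZ).
\]
Embed in $\CC$ the field generated by the coefficients of this identity. For
$M$ large, $Y(z)=z^My(z)$ is a polynomial. It is a zero of
\[
F=t_0^dP(Y/t_0)-\sum_{i=1}^nf_it_i
\]
at $t_0=z^M$, $t_i=z^{dM+m_i}$. By Theorem~\ref{thm:FMZ}, $y(z)$ has at most
$B_1(n,n+1)$ terms. We may therefore take $B(n)=n^{n^2}B_1(n,n+1)$.
\end{proof}

\begin{remark}
No linear function of $n$ can serve as $B(n)$. For some $c>1$ and infinitely
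many $n$, there is $p\in\CC[z]$ with more than $n^c$ terms whose square has $n$
terms (Erd\H{o}s; see \cite[Section~1]{FMZ}). Take $k=\overline{\CC(x)}$,
$\theta=e^{\sqrt2x}p(e^x)$ and $f=\theta^2$. Then $f$ is not toric, and the
orders of $\theta$ and $f$ are the numbers of terms of $p$ and $p^2$.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Generalized hypergeometric equations}

Theorem~\ref{thm:RS} covers the hypergeometric equations with group $\SL_n$ or
$\GL_n$. We can now treat all those that are irreducible over
$k=\overline{\CC(x)}$.

\begin{cor}
Let $L$ be a generalized hypergeometric operator of order $n\geq2$, irreducible
over $k=\overline{\CC(x)}$, and let $f\in K^\times$ be a solution. Then
$\A(f)=k[f]$, except possibly when $n=3$ and the derived group of $G_L$ is
$\SO_3(\CC)$. In that case, $\A(f)=k[\theta]$ and $f$ has degree at most $2$ in
$\theta$.
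\end{cor}

\begin{proof}
Being irreducible over $k$, the operator $L$ is not induced from a covering of
the line. By Katz's classification \cite[Theorems~3.5.8 and~3.6]{Katz}, the
derived group of $G_L$ is then $\SL_n$, $\Sp_n$ or $\SO_n$ in its standard
representation, or the image of one of the following:
\begin{itemize}
\item $G_2$ in dimension $7$;
\item $\mathrm{Spin}_7$ in dimension $8$, or $\SL_3$ in its adjoint
representation;
\item $\SL_2\times\SL_2\times\SL_2$, $\SL_2\times\Sp_4$, $\SL_2\times\SL_4$ or
$\SL_3\times\SL_3$ in the tensor product of the standard representations.
\end{itemize}
In each case the highest weight has a coordinate equal to $1$, except for
$\SO_3=\Sym^2(\SL_2)$, where $\delta(V)=2$. We conclude by
Theorem~\ref{thm:jacobi}(1).
\end{proof}

The exception does occur, as Clausen's identity shows for generic $a,b$:
\[
{}_2F_1\big(a,b;a+b+\tfrac12;x\big)^2=
{}_3F_2\big(2a,2b,a+b;2a+2b,a+b+\tfrac12;x\big).
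\]

\subsection{Iterated integrals}

If $k$ contains $x$ with $x'=1$, all the solutions of $y^{(m)}=0$ lie in $k$.
The theorem of \cite{RS} on iterated integrals is thus the case
$\Lambda=\partial^m$ of the following.

\begin{cor}
Let $\Lambda$ be an operator having a basis of solutions in $k$. If $f\in K$
and $\Lambda(f)\in k$, then $\A(f)=k[f]$.
\end{cor}

\begin{proof}
The element $f$ is holonomic, and $\sigma f-f\in\ker\Lambda\subset k$ for all
$\sigma\in G$. Hence $(\sigma-1)^2=0$ on $V_f$. All composition factors of
$V_f$ are therefore trivial, and $\Sym^2U_t$ with $t\neq0$ is not a
subquotient. Theorem~\ref{thm:criterion} applies to the minimal operator of
$f$.
\end{proof}

\subsection{Base fields that are not algebraically closed}

The next statement applies, for instance, to $k_0=\CC(x)$ and to the field
$K_0$ of meromorphic functions on $\CC$.

\begin{cor}
Let $k_0\subset K_0$ be differential fields of characteristic zero with the
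same constants, $k_0$ being relatively algebraically closed in $K_0$. Let
$f,g\in K_0\setminus k_0$ be holonomic and algebraically dependent over $k_0$.
Then
\begin{itemize}
\item either $f,g\in k_0[\theta]$ for some holonomic $\theta\in K_0$,
\item or there are an extension $k_1$ of $k_0$ of degree at most $2$ and
$\theta\in K_0k_1$ with $\theta'/\theta\in k_1$ and
$f,g\in k_1[\theta,\theta^{-1}]$.
\end{itemize}
\end{cor}

\begin{proof}
Let $k=\overline{k_0}$. Then $K=K_0\otimes_{k_0}k$ is a field with the same
constants as $k$. The group $\Gal(k/k_0)$ acts on $K$ by differential
automorphisms, and preserves the ring $\mathcal B$ of holonomic elements of
$k(f,g)$. By the proof of Theorem~\ref{thm:pair}, $\mathcal B=k[\theta]$ or
$\mathcal B=k[\theta,\theta^{-1}]$ with $\theta'/\theta\in k$.

In the first case, $k+k\theta$ is stable. By Galois descent, we may choose
$\theta$ invariant, that is, in $K_0$. It is holonomic over $k_0$ because
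$k/k_0$ is algebraic, and the coefficients of $f$ and $g$ are invariant. In the
second case, the lines $k\theta$ and $k\theta^{-1}$ are permuted. We argue in
the same way over the fixed field $k_1$ of the stabilizer of $k\theta$.
\end{proof}

\end{document}
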